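\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newenvironment{theorem}{\par\medskip\noindent{\sc Theorem.}\it}{\par\medskip}
\newenvironment{lemma}{\par\medskip\noindent{\sc Lemma.}\it}{\par\medskip}
\newenvironment{prop}{\par\medskip\noindent{\sc Proposition.}\it}{\par\medskip}
\newenvironment{corollary}{\par\medskip\noindent{\sc Corollary.}\it}{\par\medskip}

\def\H{{\mathcal H}}
\def\A{{\mathcal A}}
\def\L{{\mathcal L}}
\def\R{{\mathcal R}}
\def\Z{{\mathbb Z}}

\begin{document}
\title{Cells of right-angled polygon groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Belolipetsky determined the Kazhdan--Lusztig cells of the reflection group of a right-angled
hyperbolic polygon. We give a short proof of his theorem which uses only Tits' solution of
the word problem and the multiplication rule for the Kazhdan--Lusztig basis. Positivity, the
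function $a$ and distinguished involutions are not needed. The proof also identifies the
representations carried by the left cells of the lowest two-sided cell, up to a rotation of
the polygon.
\end{abstract}

\maketitle

\section{Introduction}

The reflections in the sides of a right-angled hyperbolic $n$-gon, $n\ge5$, generate a
Coxeter group $P_n$. Belolipetsky \cite[Theorem 5.3]{Bel} found all of its left cells.
Besides the unit cell there are $n$ cells made of elements with a unique reduced expression,
and an infinite family of further cells. The latter are indexed by the elements $stu$ in which
$s$ and $t$ are commuting generators and no letter of the word $u$ can be moved. Together the
left cells make up three two-sided cells.

We know of three proofs. The original one connects the elements of a cell by following
cancellations in the recursion for Kazhdan--Lusztig polynomials. It separates the cells by
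Lusztig's theorem that a left cell contains exactly one distinguished involution \cite{L2},
which rests on positivity. Belolipetsky and Gunnells \cite[\S4.1]{BG} gave a second proof,
using the same theorem together with results of Lusztig and Springer on leading coefficients.
Xie \cite[Appendix B]{X2} treats all right-angled groups, with unequal parameters, in the
course of proving Lusztig's conjectures P1--P15 for them. His method avoids positivity. It is a
descending induction on the values of the function $a$, with degree estimates in quotients of
the Hecke algebra.

The proof given here has two main steps. First, the elements with right descent set $\{s,t\}$
form one left cell. We see this by reading off a single coefficient of the product
$T_{y^{-1}}C_y$, using a degree bound that is proved by a one-paragraph induction. Second,
appending $u$ to these elements amounts to multiplying their Kazhdan--Lusztig basis vectors on
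the right by one fixed element of the Hecke algebra. This comes from a three-term recursion and
needs no estimates. Since right multiplication commutes with the left action, the translated
set is again a left cell, and no separate argument is required to tell the cells apart.

The plan of moving one cell by a factorization of the basis comes from work on lowest two-sided
cells by Xi \cite{Xi1}, \cite{Xi2}, Blasiak \cite{Bl}, Xie \cite{X1}, \cite{X2} and
Gao \cite{G}. In particular, it is known that the first step follows from a sharp degree bound
(compare \cite[Corollary 2.3]{G}), and the use of the coefficient of $T_e$ goes back to
\cite{L2}. In \cite{X2} and \cite{G} the factorization is deduced from further, strict degree
inequalities. We replace these by an adaptation of Dyer's recursion for universal Coxeter
groups \cite{D}. Our contribution is the short route to the theorem. Beyond the textbook facts
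recalled in Section~2 and Tits' theorem, everything we use is proved below.

\section{Preliminaries}

This section fixes the notation. The facts in it hold for any Coxeter system $(W,S)$ and can be
found in \cite[\S\S1--2]{KL} or, in our normalization, in \cite[Chapters 5, 6, 8]{L3}.

\subsection{}
Let $e$ be the identity of $W$, $l$ the length function and $\le$ the Bruhat order. The descent
sets of $w$ are $\L(w)=\{s\in S\mid sw<w\}$ and $\R(w)=\{s\in S\mid ws<w\}$. A product of
elements of $W$ is called {\it reduced} if the lengths add up.

Put $\A=\Z[v,v^{-1}]$. The Hecke algebra $\H$ has an $\A$-basis $T_w$ ($w\in W$), with
$T_xT_y=T_{xy}$ for reduced products $xy$ and $T_s^2=1+(v-v^{-1})T_s$ for $s\in S$. Write
$[T_y]h$ for the coefficient of $T_y$ in $h\in\H$. In this basis left multiplication by $T_s$
has a symmetric matrix. So the matrices of $T_y$ and $T_{y^{-1}}$ are transposes of each other,
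and
\begin{equation}\label{coef}
[T_e](T_{y^{-1}}h)=[T_y]h.
\end{equation}

\subsection{}\label{degree}
The Kazhdan--Lusztig basis, denoted $C'_w$ in \cite{KL}, has the form
$$C_w=\sum_{z\le w}p_{z,w}T_z,\qquad p_{w,w}=1,\qquad
p_{z,w}\in v^{-1}\Z[v^{-1}]\ \text{ for } z<w.$$
We put $p_{z,w}=0$ if $z\not\le w$, and let $\mu(z,w)$ be the coefficient of $v^{-1}$ in
$p_{z,w}$.

The {\it degree} $\deg h$ of $h\in\H$ is the highest exponent of $v$ in its coefficients. It is
the same in both bases, because the transition matrix is unitriangular over $\Z[v^{-1}]$.

\subsection{}
If $s\in\R(w)$, then $C_wC_s=(v+v^{-1})C_w$. If $s\notin\R(w)$, then
\begin{equation}\label{mult}
C_wC_s=C_{ws}+\sum_{z:\ s\in\R(z)}\mu(z,w)C_z.
\end{equation}
Since $C_s=T_s+v^{-1}$, comparing coefficients in the first of these formulas gives
\begin{equation}\label{mu}
p_{z,w}=v^{-1}p_{zs,w},\quad\text{hence}\quad\mu(z,w)=\delta_{z,ws},
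\qquad\text{if } s\in\R(w)\setminus\R(z).
\end{equation}
The same formulas hold with left and right interchanged.

\subsection{}
The preorder $\le_L$ is generated by the relations $z\le_Lw$ for which $C_z$ occurs in $hC_w$
for some $h\in\H$. By the left versions of \eqref{mult} and \eqref{mu}, this agrees with the
definition by chains in \cite{KL} and \cite{Bel}. We write $z\le_Rw$ for $z^{-1}\le_Lw^{-1}$,
and $\le_{LR}$ for the preorder generated by $\le_L$ and $\le_R$. The classes of the associated
equivalences $\sim_L$, $\sim_R$, $\sim_{LR}$ are the {\it left}, {\it right} and
{\it two-sided cells}. By \cite[Proposition 2.4]{KL},
\begin{equation}\label{desc}
z\le_Lw\quad\Longrightarrow\quad\R(z)\supseteq\R(w).
\end{equation}

\section{Right-angled Coxeter groups}

\subsection{}\label{words}
From now on $n\ge5$ and
$$W=P_n=\langle\, s_i,\ i\in\Z/n\Z \mid s_i^2=(s_is_{i+1})^2=e\,\rangle.$$
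A {\it commuting pair} is a set $I=\{s_i,s_{i+1}\}$. No other two distinct generators commute,
so a set $K$ of pairwise commuting generators has at most two elements. We denote their product
by $w_K$. Note that a generator commutes with itself, so generators which do not commute are
distinct.

For a right-angled group Tits' theorem \cite{T} says the following.
{\it A word fails to be reduced if and only if it contains two occurrences of a letter $s$ such
that all the letters between them commute with $s$. Any two reduced expressions of an element
are related by interchanges of adjacent commuting letters.}

Thus $t\in\R(w)$ if and only if, in a given reduced expression of $w$, some occurrence of $t$
commutes with all the letters to its right. It follows that the elements of $\R(w)$ commute, so
that $\#\R(w)\le2$, and that $w$ has a reduced expression ending in $w_{\R(w)}$. It also follows
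that
\begin{equation}\label{step}
\R(ws)=\{s\}\cup\{t\in\R(w)\mid ts=st\}\qquad\text{if } s\notin\R(w).
\end{equation}

\subsection{}\label{partition}
As in \cite{Bel}, a {\it line} is an element with a unique reduced expression. The lines are
given by the words in which no two consecutive letters commute. Let $\Lambda_s$ be the set of
lines ending in $s$.

For a commuting pair $I$ put
$$Y_I=\{y\in W\mid\R(y)=I\}.$$
An {\it $I$-tail} is a line $u=r_1\dots r_k$ whose first letter commutes with neither element
of $I$. The empty word is also an $I$-tail. By \eqref{step}, for $y\in Y_I$ and an $I$-tail $u$
the product $yu$ is reduced and
\begin{equation}\label{tail}
\R(yr_1\dots r_i)=\{r_i\}\qquad(1\le i\le k).
\end{equation}

\begin{prop}
The group $W$ is the disjoint union of $\{e\}$, the sets $\Lambda_s$ ($s\in S$), and the sets
$Y_Iu$, where $I$ is a commuting pair and $u$ is an $I$-tail.
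\end{prop}

\begin{proof}
Start from $w\in W$ and, as long as the current element has exactly one right descent, remove
that letter. This shows that $w$ has exactly one factorization $w=yr_1\dots r_k$, with $k\ge0$
and $r_i\in S$, which satisfies \eqref{tail} and $\#\R(y)\ne1$. By \eqref{step}, condition
\eqref{tail} means that $r_1$ commutes with no element of $\R(y)$ and that no two consecutive
$r_i$ commute. So either $y=e$ and $w$ is a line, or $\R(y)$ is a commuting pair $I$ and
$r_1\dots r_k$ is an $I$-tail.
\end{proof}

\section{Boundedness}

\subsection{}\label{bound}
We need the inequality $\deg T_xT_y\le2$. It is a case of \cite[Theorem 4.2]{Bel}, whose proof
is corrected in \cite[\S2]{BG}; for arbitrary Coxeter groups of finite rank see \cite{CH} and
\cite{HX}. It has a quick inductive proof once a middle factor is inserted. Estimates with such
a factor also appear in \cite[\S1.2]{X2} and \cite[Corollary 2.3]{G}.

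\begin{lemma}
Let $K$ be a set of pairwise commuting generators. If the products $xw_K$ and $w_Ky$ are
reduced, then
$$\deg T_xT_{w_K}T_y\le2-\#K.$$
In particular, $\deg T_xT_y\le2$ for all $x,y\in W$.
\end{lemma}

\begin{proof}
We use induction on $l(x)$, for all $K$ and $y$ at once. If $xw_Ky$ is reduced, as it is when
$x=e$, the degree is $0\le2-\#K$.

Otherwise concatenate reduced expressions of $x$, $w_K$ and $y$. By \ref{words} the resulting
word has two occurrences of a letter $s$ which commutes with everything between them. As $xw_K$
and $w_Ky$ are reduced, the first occurrence is in $x$ and the second in $y$. Thus we have
reduced products $x=x's$ and $y=sy'$, and $s$ commutes with the elements of $K$. Also
$s\notin K$, since $xw_K$ is reduced. With $K'=K\cup\{s\}$ we get
$$T_xT_{w_K}T_y=T_{x'}T_s^2T_{w_K}T_{y'}
=T_{x'}T_{w_K}T_{y'}+(v-v^{-1})\,T_{x'}T_{w_{K'}}T_{y'}.$$
The products $x'w_{K'}=xw_K$ and $w_{K'}y'=w_Ky$ are reduced, and hence so are $x'w_K$ and
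$w_Ky'$. By induction both summands have degree at most $2-\#K$.
\end{proof}

\section{Cells}

In \ref{base} and \ref{shift} we fix a commuting pair $I$.

\subsection{}\label{base}
We begin with the empty tail.

\begin{prop}
For every $y\in Y_I$ we have $\{z\in W\mid z\le_Ly\}=Y_I$.
\end{prop}

\begin{proof}
If $z\le_Ly$, then $z\in Y_I$ by \eqref{desc}, because $\#\R(z)\le2$. So it suffices to show
that $y\sim_Lw_I$ for every $y\in Y_I$. Since $y$ has a reduced expression ending in $w_I$, the
left version of \eqref{mult} gives $y\le_Lw_I$. For the opposite relation write
$$T_{y^{-1}}C_y=\sum_{z\in Y_I}g_zC_z\qquad(g_z\in\A).$$
By Lemma~\ref{bound} and \ref{degree}, all the $g_z$ have degree at most $2$. Take the
coefficient of $T_e$ on both sides. On the left it is $p_{y,y}=1$, by \eqref{coef}. On the
right, two applications of \eqref{mu} give $p_{e,z}=v^{-2}p_{w_I,z}$. Therefore
$$1=\sum_{z\in Y_I}(v^{-2}g_z)\,p_{w_I,z}.$$
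The terms with $z\ne w_I$ lie in $v^{-1}\Z[v^{-1}]$. Hence $g_{w_I}\ne0$, and so $w_I\le_Ly$.
\end{proof}

\subsection{}\label{shift}
Next we attach a tail.

\begin{prop}
For every $I$-tail $u$ there is $E\in\H$ such that $C_{yu}=C_yE$ for all $y\in Y_I$.
\end{prop}

\begin{proof}
Let $u=r_1\dots r_k$, $y\in Y_I$ and $y_i=yr_1\dots r_i$. We compute $C_{y_i}C_{r_{i+1}}$ for
$0\le i<k$ by \eqref{mult}. Suppose that $r_{i+1}\in\R(z)$. No element of $\R(y_i)$ commutes
with $r_{i+1}$, so none of them lies in $\R(z)$. By \eqref{mu},
$$\mu(z,y_i)=\delta_{z,y_it}\qquad\text{for every } t\in\R(y_i).$$
For $i=0$ there are two choices of $t$, which forces $\mu(z,y_0)=0$. For $i\ge1$ we have
$t=r_i$ and $y_it=y_{i-1}$. Thus
$$C_{y_1}=C_yC_{r_1},\qquad
C_{y_{i+1}}=C_{y_i}C_{r_{i+1}}-\epsilon_iC_{y_{i-1}}\quad(1\le i<k),$$
where $\epsilon_i=1$ if $r_{i+1}\in\R(y_{i-1})$ and $\epsilon_i=0$ otherwise. The set
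$\R(y_{i-1})$ is $I$ for $i=1$ and $\{r_{i-1}\}$ for $i>1$, so $\epsilon_i$ does not depend
on~$y$. We can therefore take $E=E_k$, where $E_0=1$, $E_1=C_{r_1}$ and
$E_{i+1}=E_iC_{r_{i+1}}-\epsilon_iE_{i-1}$.
\end{proof}

\subsection{}\label{prefix}
The cells formed by lines were found by Lusztig \cite{L1} for all Coxeter groups. We include the
standard argument.

\begin{lemma}
Suppose that every reduced expression of $w$ begins with the word $r_1\dots r_m$, and that
$w=r_1\dots r_mx$ with $x\ne e$. Then $w\sim_Lx$.
\end{lemma}

\begin{proof}
By induction we may assume $m=1$, so that $\L(w)=\{r_1\}$. We use the left versions of
\eqref{mult} and \eqref{mu}. First, $C_w$ occurs in $C_{r_1}C_x$. Now take $t\in\L(x)$. Then
$t\ne r_1$, so $t\notin\L(w)$. As $\mu(x,w)=1$, the element $C_x$ occurs in $C_tC_w$.
\end{proof}

\subsection{}\label{main}
We can now prove Belolipetsky's theorem.

\begin{theorem}
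Let $n\ge5$. Apart from $\{e\}$, the left cells of $P_n$ are exactly the following pairwise
distinct sets:
\begin{itemize}
\item[(i)] the $n$ sets $\Lambda_s$, $s\in S$;
\item[(ii)] the sets $Y_Iu$, where $I$ is a commuting pair and $u$ is an $I$-tail.
\end{itemize}
There are infinitely many cells of type (ii), and the elements $w_Iu$ form a system of
representatives for them.
\end{theorem}

\begin{proof}
Let $y\in Y_I$, let $u$ be an $I$-tail and let $h\in\H$. By Proposition~\ref{base} we can write
$hC_y=\sum_{z\in Y_I}g_zC_z$. Multiplying on the right by the element $E$ of
Proposition~\ref{shift}, we obtain
\begin{equation}\label{same}
hC_{yu}=\sum_{z\in Y_I}g_zC_{zu}
\end{equation}
with the same coefficients. Hence the elements $x\le_Lyu$ are exactly the $zu$ with $z\le_Ly$.
By Proposition~\ref{base} this means that
\begin{equation}\label{closed}
\{x\in W\mid x\le_Lw\}=Y_Iu\qquad\text{for every } w\in Y_Iu.
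\end{equation}
So $Y_Iu$ is a left cell, and it contains $w_Iu$.

By Proposition~\ref{partition} these cells are distinct, and the rest of $W$ is the union of
$\{e\}$ and the $\Lambda_s$. All elements of $\Lambda_s$ are left equivalent to $s$ by
Lemma~\ref{prefix}. The sets $\{e\}$ and $\Lambda_s$ ($s\in S$) have different right descent
sets, so by \eqref{desc} each of them is a left cell.

Finally, $s_4$ commutes with neither $s_1$ nor $s_2$, because $n\ge5$. So $(s_4s_1)^k$ is an
$\{s_1,s_2\}$-tail for every $k\ge0$, and there are infinitely many cells of type~(ii).
\end{proof}

Except for counting the cells, we used only that no three distinct generators commute pairwise.
The description therefore holds in every right-angled Coxeter group with this property.

\subsection{}
In \cite{Bel} the theorem is worded in terms of segments and precells. We check that
Theorem~\ref{main} gives that statement in full.

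A {\it segment} of $w$ is a maximal subword which is a line and appears, with the same group
elements to its left and right, in every reduced expression of $w$. Let $I=\{s,t\}$ and let $u$
be a nonempty line with $stu$ reduced. If $u$ is an $I$-tail, the only reduced expressions of
$stu$ are $stu$ and $tsu$, so $u$ is a segment. If it is not, its first letter can be moved past
$s$ or $t$, so $u$ is not a segment. Thus the elements $w_Iu$ are precisely the representatives
$t_1t_2w'_L$ of \cite[Theorem 5.3(ii)]{Bel}, the trivial $w'_L$ being allowed.

Two elements other than $e$ lie in the same {\it left precell} in two cases. In the first they
are lines with the same last letter; in particular, the precell of $s$ is $\Lambda_s$. In the
second they have reduced expressions $w'_1x$ and $w'_2x$, where $l(x)>1$ and each $w'_j$ is
trivial or a segment. In both cases they are left equivalent by Lemma~\ref{prefix}. Hence the
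cells of type~(i) are the precells of the generators, and each cell of type~(ii) is a union of
precells containing exactly one of the representatives above.

\subsection{}
The two-sided cells \cite[Corollary 5.7]{Bel} follow at once.

\begin{corollary}
The group $P_n$ has three two-sided cells: $\{e\}$, the union $\Lambda$ of the left cells of
type (i), and the union $\Omega$ of the left cells of type (ii).
\end{corollary}

\begin{proof}
The set $\Omega$ consists of the elements which are not lines, so it is stable under inversion.
By \eqref{closed} it is closed downwards under $\le_L$, and hence under $\le_{LR}$. The same
holds for $W\setminus\{e\}$ by \eqref{desc}. Thus $\{e\}$, $\Lambda$ and $\Omega$ are unions of
two-sided cells.

If generators $s$ and $t$ do not commute, then $s\sim_Lts\sim_Rt$. So
$s_i\sim_{LR}s_{i+3}\sim_{LR}s_{i+1}$ for all $i$, and $\Lambda$ is a single cell. For
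$y\in Y_I$ and an $I$-tail $u$ we have $yu\sim_Lw_Iu\sim_Rw_I$, because $u^{-1}w_I\in Y_I$.
Moreover, Proposition~\ref{base} gives
$s_{i-1}s_i\sim_Rs_{i-1}s_is_{i+1}\sim_Ls_is_{i+1}$. So $\Omega$ is a single cell.
\end{proof}

\subsection{}
In \cite[5.6]{Bel} it is noted that the representations carried by the cells of type~(i) are
equivalent up to cyclic permutation of the generators, and an equivalence is conjectured for
type~(ii). In that sense the conjecture is a formal consequence of the factorization, here as in
the setting of \cite{X2}.

\begin{corollary}
For every $I$-tail $u$, the map $C_y\mapsto C_{yu}$ is an isomorphism between the $\H$-modules
of the left cells $Y_I$ and $Y_Iu$, and it identifies their $W$-graphs. Up to the rotations
$s_i\mapsto s_{i+j}$, all cells of type (ii) have the same $W$-graph.
\end{corollary}

\begin{proof}
By \eqref{same}, each $h\in\H$ acts by the same matrix in the two bases, and the $W$-graph of a
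cell is determined by the matrices of the $C_s$. The rotations are automorphisms of $(W,S)$ which
permute the sets $Y_I$ transitively.
\end{proof}

\end{document}
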